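\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\QED{\hfill$\blacksquare$\par\vskip 4pt}
\def\Proof{\noindent{\bf Proof. }}
\def\E{\mathcal E}
\def\d{\mathrm d}

\begin{document}
\begin{center}
{\Large\bf Jenkins' interception property and the maximal product\\
of five and six conformal radii}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider $n$ disjoint domains on the Riemann sphere, each with a marked
point, and the M\"obius invariant product of their inner radii. Its maximum
was found for $n=2,3,4$ by Lavrentiev, Goluzin and Kuz'mina. We determine it
for $n=5$ and $n=6$, with no assumption on the position of the points or on
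the connectivity of the domains. The extremal points form a triangular
bipyramid and a regular octahedron, respectively.

The proof compares Dirichlet energies by means of trajectories that every
competitor must intercept. For any $n$ this gives an explicit bound in terms
of the dihedral angles of the ideal hyperbolic polyhedron spanned by the
marked points.
\end{abstract}
\tableofcontents

\section{Introduction}
The {\it inner radius} $r(B,a)$ of a domain $B\subset\widehat{\mathbb C}$ at a
finite point $a\in B$ is defined by the expansion of the Green function,
$g_B(z,a)=-\log|z-a|+\log r(B,a)+o(1)$. For simply connected $B$ it is the
conformal radius. Given pairwise disjoint domains $B_1,\dots,B_n$ and points
$a_k\in B_k$, set
\begin{equation}
J:=\prod_{k=1}^n r(B_k,a_k)\prod_{j<k}|a_j-a_k|^{-2/(n-1)} .
\end{equation}
This quantity is M\"obius invariant, which also gives it a meaning when some
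$a_k=\infty$. A classical problem of geometric function theory is to find its
supremum $J_n$. The known values are
\[
J_2=1,\qquad J_3=\frac{64}{81\sqrt3},\qquad J_4=9\cdot4^{-8/3},
\]
due to Lavrentiev \cite{L} in 1934, Goluzin \cite{G}, and Kuz'mina \cite{K1} in
1980 (see also Fedorov \cite{F}).

For five domains, Kuz'mina \cite{K2} and Dubinin (see \cite{D}) obtained the
value $4^{11/3}3^{-3/4}5^{-25/6}$ under an additional symmetry assumption on
the points, and this has been the conjectured value of $J_5$. As far as we
know, the unrestricted problem has remained open for every $n\ge5$. Here we
solve it for $n=5$ and $n=6$.

The results are stated in Subsection \ref{results}. Subsection \ref{origin}
explains where the method comes from.

\subsection{Detailed description of the results}\label{results}
\paragraph{Five and six domains.}
\begin{theorem}\label{five}
We have $J_5=4^{11/3}\,3^{-3/4}\,5^{-25/6}=0.0865\ldots$ The supremum is
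attained. In every extremal system the points are a M\"obius image of $0$,
$\infty$ and the cube roots of unity.
\end{theorem}
\begin{theorem}\label{six}
We have $J_6=2^{12/5}\,3^{-9/2}=0.0376\ldots$ The supremum is attained. In
every extremal system the points are a M\"obius image of $0,\infty,\pm1,\pm i$.
\end{theorem}
The values are attained by the circular domains of the quadratic differentials
\begin{equation}\label{QD}
-\frac{z^6+7z^3+1}{z^2(z^3-1)^2}\,\d z^2,\qquad
-\frac{z^8+14z^4+1}{z^2(z^4-1)^2}\,\d z^2 .
\end{equation}

\paragraph{An inequality for any number of domains.}
We call $n\ge4$ points {\it generic} if no four lie on a circle or line. Their
convex hull $P$ in hyperbolic three-space is then an ideal polyhedron with
triangular faces.
\begin{definition}
The {\rm weight} of an edge $e$ of $P$ is its exterior dihedral angle divided
by $2\pi$; it is denoted $t_e\in(0,\frac12)$. The weight $p$ of a corner of a
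face is the sum of the weights of its two edges. The weight $T$ of a face is
the sum of the weights of its three edges.
\end{definition}
The link of a vertex is a convex Euclidean polygon, so the weights of the edges
at each vertex add up to $1$. We use the two remainders in Stirling's formula,
\begin{equation}\label{munu}
\begin{split}
\mu(x)&:=\log\Gamma(1+x)-(x+\tfrac12)\log x+x-\tfrac12\log2\pi,\\
\nu(x)&:=-\log\Gamma(\tfrac12+x)+x\log x-x+\tfrac12\log2\pi ,
\end{split}
\end{equation}
and put $M(x):=x\mu(x)$, $N(x):=x\nu(x)$,
\begin{equation}\label{defE}
\E:=\sum_{\rm corners}M(p)+\sum_{\rm faces}N(T)+2\sum_{\rm edges}N(t_e).
\end{equation}
\begin{theorem}\label{general}
Let the points be finite and generic, and let $|e|$ be the Euclidean distance
between the ends of $e$. For any disjoint domains $B_k\ni a_k$,
\begin{equation}\label{main}
\sum_{k=1}^n\log r(B_k,a_k)\le2\sum_e t_e\log|e|-\E .
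\end{equation}
Equality is attained if every edge lies in a plane of symmetry of $P$ which
exchanges the two adjacent faces.
\end{theorem}
For the regular tetrahedron, \eqref{main} returns Kuz'mina's constant. Theorems
\ref{five} and \ref{six} follow by maximizing the resulting bound for $J$ over
all ideal polyhedra with five or six vertices (Sections \ref{secfan}--\ref{sec6}).
The only numerical input is a short list of values of elementary and gamma
functions. We do not determine $J_n$ for $n\ge7$.

\paragraph{Electrostatic interpretation.}
Place a unit charge at each $a_k$, and shield the charges from one another by a
grounded conductor occupying the complement of $\bigcup B_k$. Then
$2\pi\sum\log r(B_k,a_k)$ is the finite part of the Dirichlet energy of the
potential. We are optimizing over both the conductor and the charges.

\subsection{Origin of the method}\label{origin}
Bertola and Tovbis \cite{BT}, in their study of NLS condensates of minimal
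intensity, compare the Dirichlet energies of two conductors when one of them
intercepts the orthogonal trajectories of the other. They call this {\it
Jenkins' interception property}. The argument belongs to the length--area
method of Gr\"otzsch and Jenkins \cite{J}. The feature of \cite{BT} that we
exploit is that the reference configuration need not be extremal: its normal
derivatives are allowed to mismatch.

In our problem every path between two charges is intercepted, but the extremal
trajectories for given $a_k$ depend on transcendental accessory parameters. We
therefore use explicit trajectories that mismatch across the sides of a
triangulation.

Cutting a problem into triangles is familiar from Dubinin's separating
transformation \cite{D} and from the theory of reduced moduli \cite{S}, and the
model on a single triangle is Kolbina's three-pole differential \cite{Ko}. The
obstacle is that the angles of each triangle must satisfy the triangle
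inequalities, since otherwise some trajectories fail to join distinct charges.
Our observation is that Thurston's decomposition of the sphere by the convex
hull (see \cite{EM}) always supplies such a triangulation. The use of dihedral
angles as coordinates follows Rivin \cite{R}.

\section{Interception of strips and the Dirichlet energy}
\begin{definition}
A {\rm strip of width} $w$ joining $a_j$ to $a_k$, $j\ne k$, is a conformal
embedding $z(X+iY)$ of $\mathbb R\times(0,w)$ such that, uniformly in $Y$,
\[
\log|z-a_j|=X-\alpha+o(1)\quad(X\to-\infty),\qquad
\log|z-a_k|=\beta-X+o(1)\quad(X\to+\infty).
\]
Its {\rm reduced length} is $\lambda:=\beta-\alpha$.
\end{definition}
\begin{proposition}\label{intercept}
Consider finitely many disjoint strips such that the widths of those ending at
each $a_k$ add up to $2\pi$. Then, with $r_k:=r(B_k,a_k)$,
\[
2\pi\sum_k\log r_k\le\sum_{\rm strips}w\lambda .
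\]
\end{proposition}
\Proof
By exhaustion we may assume that the $B_k$ have smooth boundaries and disjoint
closures. Let $u=g_{B_k}(\cdot,a_k)$ on $B_k$ and $u=0$ elsewhere. Truncate each
strip to $\alpha+\log\epsilon<X<\beta-\log\epsilon$. The truncated strips avoid
discs of radius $\epsilon(1-o(1))$ about the points. By Green's formula, the
Dirichlet integral of $u$ over their union is at most
\begin{equation}\label{upper}
2\pi n\log\tfrac1\epsilon+2\pi\sum\log r_k+o(1).
\end{equation}
Each horizontal line passes from $B_j$ to $B_k$, so it is intercepted by the
set $\{u=0\}$. Hence $\int|u_X|\,\d X\ge2\log\frac1\epsilon+\log(r_jr_k)+o(1)$,
while the length of the line is $2\log\frac1\epsilon+\lambda$. Since
$|\nabla u|^2\ge2|u_X|-1$ and $\sum w=\pi n$, the same Dirichlet integral is at
least
\[
2\pi n\log\tfrac1\epsilon+4\pi\sum\log r_k-\sum w\lambda+o(1).
\]
Comparison with \eqref{upper} gives the claim. \QED

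\section{Circular triangles and ideal polyhedra}
\begin{lemma}\label{triangle}
Let $t_1,t_2,t_3\in(0,\frac12)$, $T=t_1+t_2+t_3$ and $p_i=T-t_i$. A Jordan
domain bounded by three circular arcs, with finite vertices $z_i$ and angles
$\pi p_i$, contains three disjoint strips of widths $\pi t_i$. The strip of
width $\pi t_3$ joins $z_1$ to $z_2$, and its reduced length satisfies
\begin{equation}\label{length}
\tfrac12\lambda=\log|z_1-z_2|-\mu(p_1)-\mu(p_2)-\nu(T)-\nu(t_3).
\end{equation}
The other two are described by cyclic permutation.
\end{lemma}
\Proof
Take the strips $\mathbb R\times[0,\pi t_i]$, with coordinate $Z=X+iY$. Glue the
right half of the upper side of each to the left half of the upper side of the
next, by $X\mapsto-X$. The result is a disc with three ends of widths
$\pi p_i$. Identify it conformally with our triangle and with a half-plane in
the variable $x$, the ends going to $z_1,z_2,z_3$ and to $0,1,\infty$. By
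reflection $\d Z^2$ is rational, and its three double poles determine it:
\[
\d Z^2=\frac{R(x)\,\d x^2}{x^2(1-x)^2},\qquad
R(x)=p_1^2(1-x)+p_2^2x-p_3^2x(1-x).
\]
Write $\sqrt R=R/\sqrt R$ and integrate the three terms separately. As
$\epsilon,\epsilon'\to0$,
\[
\int_\epsilon^{1-\epsilon'}\frac{\sqrt R\,\d x}{x(1-x)}
=p_1\log\frac{p_1^2}{\epsilon Tt_3}+p_2\log\frac{p_2^2}{\epsilon'Tt_3}
-p_3\log\frac T{t_3}+o(1).
\]
Near the vertices, $|z-z_1|\sim C_1|x|^{p_1}$ and $|z-z_2|\sim C_2|1-x|^{p_2}$.
Therefore
\begin{equation}\label{lam}
\lambda=\log(C_1C_2)+2p_1\log p_1+2p_2\log p_2-2T\log T-2t_3\log t_3 .
\end{equation}
By Schwarz's theorem on circular triangles \cite{N}, $(z-z_1)/(z-z_2)$ is a
constant multiple of $y_1/y_2$, where
\[
y_1=x^{p_1}\,{}_2F_1\big(\tfrac12+p_1-t_3,\tfrac12+p_1-T;1+p_1;x\big)
\]
and $y_2$ is obtained by the substitution $p_1\to p_2$, $x\to1-x$. Gauss'
summation formula gives
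\[
\frac{|z_1-z_2|^2}{C_1C_2}=y_1(1)y_2(0)
=\frac{\Gamma(1+p_1)^2\,\Gamma(1+p_2)^2}
{p_1p_2\,\Gamma(\frac12+T)^2\,\Gamma(\frac12+t_3)^2}.
\]
Insert this in \eqref{lam}, and use \eqref{munu} and $p_1+p_2=T+t_3$. \QED

\subsection{Proof of Theorem \ref{general}}
For $z\ne a_1,\dots,a_n$, an expanding horoball based at $z$ first touches $P$
at a unique point, and $z$ is the end of an outward normal from that point. The
normals from a face end on a circular triangle with zero angles and the same
vertices. The normals from an edge $e$ end on a circular lune of angle
$2\pi t_e$. These triangles and lunes thus tile the sphere.

Bisect each lune by a circular arc and attach its halves to the two adjacent
triangles. We obtain disjoint circular triangles, one for each face, with angle
$\pi p$ at a corner of weight $p$. Lemma \ref{triangle} provides two strips of
width $\pi t_e$ for each edge, and their widths at each vertex add up to $2\pi$.
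Proposition \ref{intercept} and \eqref{length} now give \eqref{main}.

Under the symmetry assumption, adjacent triangles are mirror images, so the
coordinates $X$ agree along their common side. The half-strips $X<0$ or $X>0$
ending at $a_k$ then glue into a half-cylinder of circumference $2\pi$. Adding
$a_k$ we get a disc $B_k$ with Green function $|X|$. Hence
$\lambda=\log(r_jr_k)$ for every strip, and equality holds. \QED

\subsection{The invariant form of the bound}
Theorem \ref{general} states that
\begin{equation}\label{bound}
\log J\le\Psi-\E,\qquad
\Psi:=2\sum_et_e\log|e|-\frac2{n-1}\sum_{j<k}\log|a_j-a_k| .
\end{equation}
The two configurations in Theorems \ref{five} and \ref{six} satisfy the symmetry
assumption. The edge weights of each face are $(\frac13,\frac13,\frac16)$ and
$(\frac14,\frac14,\frac14)$, respectively. With the reflection formula for
$\Gamma$ we find their values
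\begin{align*}
\Psi_5&=-\tfrac14\log3,&
\E_5&=\tfrac{25}6\log5+\tfrac12\log3-\tfrac{22}3\log2,\\
\Psi_6&=-\tfrac35\log2,&
\E_6&=\tfrac92\log3-3\log2 .
\end{align*}
So the constants in the two theorems are attained. The differentials $-\d Z^2$
are \eqref{QD}, because they are determined by their rotational symmetry and
their leading coefficients at the poles.

It remains to bound $\Psi-\E$. Generic points suffice, since $r(B,a)$ is
continuous in $a$.

\section{Fans of ideal tetrahedra}\label{secfan}
From now on angles are measured in units of $\pi$. We write
$x_\pm=\max(\pm x,0)$, componentwise for vectors, and
\[
L(\alpha):=\log\sin\pi\alpha,\qquad h_\kappa(\alpha):=(\kappa-\alpha)L(\alpha).
\]
A simplicial polyhedron with five vertices is a bipyramid. With six vertices it
is either {\it octahedral} or {\it stacked} (with degrees $3,3,4,4,5,5$). Send
two vertices to $0$ and $\infty$: two of degree $4$ in the first case, any
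opposite pair in the second, and those of degree $5$ in the third.

Then $P$ is the union of the tetrahedra $(\infty,0,z_j,z_{j+1})$. There are two
of them for the bipyramid, four (cyclically) for the octahedral type, and three
for the stacked type. Let $g_j,b_j,c_j$ be the angles of the plane triangle
$\triangle_j=(0,z_j,z_{j+1})$, in this order. The dihedral angles of the $j$-th
tetrahedron are
\begin{equation}\label{dihedral}
g_j\ \text{at } 0\infty,\ z_jz_{j+1};\qquad
b_j\ \text{at } \infty z_j,\ 0z_{j+1};\qquad
c_j\ \text{at } \infty z_{j+1},\ 0z_j .
\end{equation}
For an edge of $P$, $1-2t_e$ is the sum of the dihedral angles at $e$.

\begin{lemma}\label{fan}
Let $\kappa=1/(n-1)$ and $D_{jk}=|z_j-z_k|/\sqrt{|z_jz_k|}$. Then
\[
\Psi=\sum_j\big[h_{1-2\kappa}(g_j)+h_\kappa(b_j)+h_\kappa(c_j)\big]
-2\kappa\sum\nolimits'\log D_{jk},
\]
where $\sum'$ runs over the pairs $z_jz_k$ that are not edges.
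\end{lemma}
\Proof
Multiplying all distances from one vertex by a constant leaves $\Psi$
unchanged. So $\Psi$ is M\"obius invariant, and we may assign the lengths $1$,
$|z_j|^{1/2}$, $|z_j|^{-1/2}$, $D_{jk}$ to $0\infty$, $0z_j$, $\infty z_j$,
$z_jz_k$. By \eqref{dihedral}, the contribution of $\triangle_j$ is
\begin{equation}\label{contr}
(1-2\kappa-g_j)\log D_{j,j+1}+\tfrac12(b_j-c_j)\log|z_j/z_{j+1}| .
\end{equation}
The law of sines turns this into the stated bracket. \QED

For a triangle with angles $\alpha_1\ge\alpha_2,\alpha_3$ we put
\[
\delta:=(\alpha_i-\tfrac13)_{i=1}^3,\qquad v:=(2\alpha_1-1)_+,\qquad
\omega:=\cos\tfrac{\pi v}2 .
\]
Thus $\omega$ is the sine of the obtuse angle if there is one, and $\omega=1$
otherwise. We attach the index $j$ to these quantities for $\triangle_j$.

\begin{lemma}\label{diag}
We always have $D_{13}\ge2\sin\frac\pi2(g_1+g_2)$. If $g_1+g_2$, $c_1+b_2$ and
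$b_1+c_2$ are at most $1$, then also
\[
D_{13}\ge2\sqrt{\sin\pi g_1\,\sin\pi g_2}\big/\min(\omega_1,\omega_2).
\]
\end{lemma}
\Proof
The first bound follows from the law of cosines. For the second take $z_2=1$.
The quantity
\[
C:=\frac{D_{13}}{2\sqrt{\sin\pi g_1\sin\pi g_2}}
=\frac{|z_1-z_3|}{2\sqrt{|\mathrm{Im}\,z_1\,\mathrm{Im}\,z_3|}}
\]
is invariant under the M\"obius maps permuting $0,1,\infty$. So the first bound
applies to each of the three pairs of angles $(\alpha,\alpha')$ in the
hypothesis. It reads $2C\ge\sqrt{\tau/\tau'}+\sqrt{\tau'/\tau}\ge2$, with
$\tau=\tan\frac{\pi\alpha}2$ and $\tau'=\tan\frac{\pi\alpha'}2$. If
$\alpha>\frac12$, then $\tau'\le1/\tau<1$, and
$C\ge\frac12(\tau+1/\tau)=1/\sin\pi\alpha$. \QED

These bounds lead to the following function of a triangle, and its deficit:
\[
F_\kappa:=\sum_ih_\kappa(\alpha_i)+(1-3\kappa)\log\omega,\qquad
G_\kappa:=3h_\kappa(\tfrac13)-F_\kappa .
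\]
\begin{lemma}\label{gain}
For every triangle,
\begin{gather}
G_{1/4}\ge0.679\|\delta\|^2+0.056v-0.196v^2,\label{G4}\\
G_{1/5}\ge0.9\|\delta_-\|^2,\qquad
G_{1/5}\ge\tfrac23\|\delta_-\|^2+0.183v^2.\label{G5}
\end{gather}
\end{lemma}
\Proof
On $(0,\frac12]$ we have
$h_\kappa'''=\pi^2\csc^2(\pi\alpha)\,[3-2\pi(\alpha-\kappa)\cot\pi\alpha]>0$, so
the monotonicity of divided differences (Appendix \ref{app}) applies.
Evaluating $h_\kappa[\frac13,\frac13,\alpha]$ at $\alpha=\frac13$ and
$\alpha=\frac12$, we get for non-obtuse triangles
\[
G_{1/4}\ge1.265\|\delta_-\|^2+0.387\|\delta_+\|^2,\qquad
G_{1/5}\ge0.936\|\delta_-\|^2+0.102\|\delta_+\|^2 .
\]
Since $\sum\delta_i=0$, we have $2\|\delta_-\|^2\ge\|\delta_+\|^2$, and the
claims follow.

For an obtuse triangle write the acute angles as $b\pm s$, with $b=(1-v)/4$.
Then
\[
h_\kappa(b+s)+h_\kappa(b-s)-2h_\kappa(b)\le
s^2\big(h_\kappa[\tfrac13,\tfrac13,\tfrac12]+\tfrac12h_\kappa''(\tfrac14)\big)
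\le-2.6s^2,
\]
whereas $\|\delta\|^2$ and $\|\delta_-\|^2$ exceed their values at $s=0$ by at
most $2s^2$. Hence we may take $s=0$. In that case
$\|\delta\|^2=3\|\delta_-\|^2=(1+3v)^2/24$ and
$F_\kappa=-2(\kappa-b)\log(2\cos\pi b)$. By concavity,
\[
\tfrac12(1+v)\log2\le\log(2\cos\pi b)\le\tfrac12\log2+\tfrac\pi4v .
\]
Therefore $G_{1/4}\ge0.0359+0.173(v+v^2)$, and
\[
G_{1/5}\ge
\begin{cases}0.0228+0.094v+0.39v^2,&v\le\frac15,\\
0.0228+0.138v+0.173v^2,&v\ge\frac15.\end{cases}
\]
On the respective subintervals of $[0,1]$ these quadratic polynomials dominate
the right sides of \eqref{G4} and \eqref{G5}. \QED

\section{Five domains: proof of Theorem \ref{five}}
Let $(\alpha_i,\alpha_i')$, $i=1,2,3$, be the dihedral angles of the two
tetrahedra at the edges of their common face. By convexity
$\alpha_i+\alpha_i'<1$. Let $\delta,v$ and $\delta',v'$ be the associated data,
with components in this order, and put $S=\|\delta\|^2+\|\delta'\|^2$. Lemmas
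\ref{fan} and \ref{diag} give
$\Psi\le\Psi_5-G_{1/4}(\triangle_1)-G_{1/4}(\triangle_2)$. By \eqref{G4},
\begin{equation}\label{psi5}
\Psi\le\Psi_5-0.679S-0.056(v+v')+0.196(v^2+v'^2).
\end{equation}

With $u_{ki}=(\delta_k-\delta'_i)/2$, the weights obtained from
\eqref{dihedral} give
\begin{align*}
\E={}&2\sum_iN\big(\tfrac16-\tfrac{\delta_i+\delta_i'}2\big)
+\sum_{k\ne i}\big[M(\tfrac12+u_{ki})+M(\tfrac12-u_{ki})\big]\\
&+\sum_x\big[2N(\tfrac13-\tfrac x2)+M(\tfrac23+\tfrac x2)
+N(\tfrac56-\tfrac x2)\big],
\end{align*}
where $x$ runs over the six components of $\delta$ and $\delta'$. We estimate
the second sum by \eqref{pair2}, and the others by \eqref{taylor} and
\eqref{table}. All linear terms cancel.

The last term of \eqref{pair2} contributes at most $0.056(v+v')$ in total.
Indeed, $u_{ki}>\frac14$ means $\alpha_i'<\alpha_k-\frac12$. This forces
$\alpha_k$ to be obtuse and $u_{ki}-\frac14\le v/4$. It can happen for only one
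$i\neq k$, because the two angles $\alpha'_i$ add up to $1-\alpha_k'>\alpha_k$.
The case $u_{ki}<-\frac14$ is symmetric.

Put $d=\|\delta-\delta'\|$. Then $\|\delta+\delta'\|^2=2S-d^2$ and
$4\sum_{k\ne i}u_{ki}^2=3S-d^2$. Hence
\begin{align*}
\E_5-\E&\le\tfrac{0.474}2(2S-d^2)+\tfrac{0.102}4(3S-d^2)
+\tfrac{0.416+0.037+0.051}4S+0.056(v+v')\\
&=0.6765S-0.2625d^2+0.056(v+v').
\end{align*}
If $\alpha_k$ is obtuse, then $\delta_k-\delta_k'\ge v$, so $d^2\ge\frac32v^2$.
Likewise $d^2\ge\frac32v'^2$. Thus $0.2625d^2\ge0.196(v^2+v'^2)$, and
\eqref{bound} and \eqref{psi5} yield
\[
\log J\le\Psi_5-\E_5-0.002\,S .
\]
This proves the upper bound. Given an extremal system, approximate its points by
generic ones inside the same domains. Then $S\to0$, so the points span two
regular tetrahedra with a common face. This is the stated configuration. \QED

\section{Six domains: proof of Theorem \ref{six}}\label{sec6}
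\subsection{The octahedral type}
Fix a pair of opposite vertices (an {\it axis}). For one triangle of its fan,
put $\gamma=\pi g$ and $s=\big|\log|z_{j+1}/z_j|\big|$. By the law of tangents
the contribution \eqref{contr} equals
\[
k(s,g):=(\tfrac35-g)\log D-\frac{s\eta}\pi,\qquad
D^2=2\cosh s-2\cos\gamma,\quad
\tan\eta=\tanh\tfrac s2\,\cot\tfrac\gamma2 .
\]
\begin{lemma}\label{shear}
For $g\ge\frac14$ we have
$k(s,g)\le K(g):=(\frac35-g)\log(2\sin\frac{\pi g}2)$. For $g\le\frac14$ we have
$k(s,g)\le-0.093-\frac12(\frac14-g)$.
\end{lemma}
\Proof
We use $\partial_s\log D=-\partial_\gamma\eta=\sinh s/D^2$ and
$\partial_\gamma\log D=\partial_s\eta=\sin\gamma/D^2$.

Let $\rho=\min(2\sin\gamma,\pi-\gamma)$. Concavity of the arctangent gives
$2\eta\ge\rho\tanh\frac s2$. The function
\[
D^2\,\partial_s(s\eta-\rho\log D)=\eta D^2+s\sin\gamma-\rho\sinh s
\]
vanishes at $s=0$ and has derivative
$2\eta\sinh s+2\sin\gamma-\rho\cosh s\ge0$. Hence
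\[
k(s,g)\le K(g)-\big(\tfrac\rho\pi-\tfrac35+g\big)
\log\frac D{2\sin(\gamma/2)} .
\]
The coefficient in parentheses is positive for $g\ge\frac14$, which proves the
first claim. It also gives $k(s,\frac14)\le-0.12-0.1\ell$, where
$\ell\ge-0.268$ is the value of $\log D$ at $g=\frac14$.

For $g\le\frac14$ we have
\[
\partial_gk=-\log D+\frac{\pi(\frac35-g)\sin\gamma+s\sinh s}{D^2}.
\]
The fraction is at least $1$, because
$\pi(\frac35-g)\sin\gamma\ge2-2\cos\gamma$ and $s\sinh s\ge2\cosh s-2$. If
$\log D>1$, then $D^2\le2\sinh s\le e^s$, and the fraction is at least
$s/2\ge\log D$. Thus $\partial_gk\ge(1-\ell)_+$, and
\[
k(s,g)\le-0.12-0.1\ell-(\tfrac14-g)(1-\ell)_+ .
\]
The right side is affine in $g$. It is at most $-0.093$ at $g=\frac14$ and at
most $-0.22$ at $g=0$. \QED

\paragraph{Lower bound for $\E$.}
Put $x_j=g_j-\frac12$, so that $\sum x_j=0$ and $|x_j|<\frac12$. Let
\[
\sigma_0=x_1+x_3,\qquad\sigma_1=x_1+x_2,\qquad\sigma_2=x_2+x_3 .
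\]
Then $\|x\|^2=\sigma_0^2+\sigma_1^2+\sigma_2^2$ and
$|\sigma_1|+|\sigma_2|<1$. Each edge lies on the equator $z_1z_2z_3z_4$ of
exactly one axis, and has weight $\frac14-\frac{x_j}2$.

At a vertex with consecutive edge weights $t_1,\dots,t_4$, the corners form two
pairs $\frac12\pm u$, where $2u=(t_2-t_4)\pm(t_1-t_3)$. For each face we have
$\sum(p-\frac12)^2=(T-\frac34)^2+\sum(t-\frac14)^2$. Summing, we find
\[
\sum_{\rm pairs}u^2=\sum_{\rm axes}
\Big(\frac{\sigma_1^2+\sigma_2^2}4+\frac{\sigma_0^2}2\Big),\qquad
\sum_{\rm faces}(T-\tfrac34)^2=\sum_{\rm axes}\frac{\sigma_0^2}2 .
\]
Expand \eqref{defE} about the regular octahedron. The linear terms cancel, and
\eqref{table}, \eqref{pair1} give $\E\ge\E_6-\frac13\sum_{\rm axes}\Lambda$,
where
\[
\Lambda:=0.451\|x_+\|^2+0.179\|x_-\|^2
+0.231(\sigma_1^2+\sigma_2^2)+0.552\,\sigma_0^2 .
\]

\begin{proposition}\label{oct}
For each axis, $\Psi+\Lambda\le\Psi_6-0.003\|x\|^2$.
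\end{proposition}
\Proof
Write $k_j$ for the contribution of $\triangle_j$, and set
\[
w_j:=K(\tfrac12)+K'(\tfrac12)x_j-k_j-1.24(x_j)_+^2-0.97(x_j)_-^2 .
\]
Note that $\Psi_6=4K(\frac12)-\frac45\log2$ and
\begin{equation}\label{lump}
\Lambda+0.555(\sigma_1^2+\sigma_2^2)+0.003\|x\|^2
\le1.24\|x_+\|^2+0.97\|x_-\|^2 .
\end{equation}
At $\frac12$ the values of $K,K',K''/2,K'''/6$ are $0.03466$, $-0.18949$,
$-1.8175$, $2.7258$. Moreover $K'''$ is positive on $(0,1]$ and decreasing on
$(0,\frac12]$. Lemma \ref{shear} therefore gives
\begin{equation}\label{w}
w_j\ge\begin{cases}
0.1,&x_j<-\frac14,\\
0.847(x_j)_-^2+2.725(x_j)_-^3,&|x_j|\le\frac14,\\
-0.372(x_j-\frac14),&x_j>\frac14 .
\end{cases}
\end{equation}
In the middle range we used Taylor's formula for $x_j\le0$, and
$K[\frac12,\frac12,\frac34]<-1.26$ for $x_j\ge0$. In the two outer ranges the
bound from Lemma \ref{shear} is concave in $x_j$ (as $K''(\frac34)>-1$), so only
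the endpoints have to be checked.

{\it Case 1: $|\sigma_1|,|\sigma_2|\le\frac12$.} By Lemma \ref{diag} the two
diagonals are at least $2\cos\frac{\pi\sigma_i}2$, and
$-\frac25\log\cos\frac{\pi\sigma_i}2\le0.555\sigma_i^2$. By \eqref{lump} it is
enough to prove $\sum w_j\ge0$. Call $j$ {\it low} if $x_j<-\frac14$ and {\it
high} if $x_j>\frac14$. Recall that $\sum x_j=0$.
\begin{itemize}
\item With two or more low indices, $\sum(x_j-\frac14)_+\le\frac12$, so
$\sum w_j\ge0.2-0.186$.
\item With exactly one, $\sum(x_j-\frac14)_+\le\frac14$, so
$\sum w_j\ge0.1-0.093$.
\item With none, there is at most one high index. If there is one, with value
$X$, then by Jensen's inequality the other three contribute at least
$0.282X^2+0.302X^3$. This exceeds $0.372(X-\frac14)$, since
$X^2\ge X-\frac14$ and $3X^3\ge X-\frac14$.
\end{itemize}

{\it Case 2: some $|\sigma_i|>\frac12$, $i\in\{1,2\}$.} After relabelling,
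$g_1+g_2<\frac12$ and $|\sigma_2|<\frac12$. For $j=1,2$ put $q_j=-x_j>0$; at
least one of these two indices is low. The second bound of Lemma \ref{diag}
allows us to replace $D_{13}$ by $2$, provided that $k_j$ is replaced by
$\frac12(k_j+F_{1/5}(\triangle_j))$ for $j=1,2$. By \eqref{G5},
\[
F_{1/5}(\triangle_j)\le0.0576-0.9(q_j-\tfrac16)_+^2 .
\]
The unused term $0.555\sigma_1^2$ in \eqref{lump} is at least
$0.277(q_1+q_2)$, and $w_3+w_4\ge-0.186(q_1+q_2)$. Consequently
\[
\Psi_6-\Psi-\Lambda-0.003\|x\|^2\ge\sum_{j=1,2}
\Big[\frac{w_j}2-0.012+0.185q_j-0.485q_j^2+0.45(q_j-\tfrac16)_+^2\Big].
\]
The last three terms in the bracket have a nonnegative sum on $[0,\frac12]$.
The total is therefore at least $0.05-0.024>0$. \QED

\subsection{The stacked type}
\begin{proposition}\label{stack}
For a stacked polyhedron with six vertices, $\Psi-\E\le-3.286$.
\end{proposition}
\Proof
Lemma \ref{diag} applies to $D_{13}$ and $D_{24}$. It also applies to $D_{14}$
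in two ways, with $z_2$ or $z_3$ as the middle point, because the three sides of
each common face are edges of $P$. Since $g_1+g_2+g_3<1$, we have
$\sin\pi(g_1+g_2)\sin\pi(g_2+g_3)\ge\sin\pi g_1\sin\pi g_3$. Multiplying the
bounds gives $D_{13}D_{24}D_{14}\ge8\prod_j\sin\pi g_j/\omega_j$. With
$G_j=G_{1/5}(\triangle_j)$, Lemma \ref{fan} yields
\[
\Psi\le-\tfrac35\log3-\sum G_j\le-0.659-\sum G_j .
\]
It remains to show that $\E+\sum G_j\ge2.627$.

Put $x_j=g_j-\frac13$, $y_j=\frac12(b_j-c_j)$ and $\xi=-\sum x_j>0$. The edge
$0\infty$ has weight $\xi/2$, and $z_2z_3$ has weight $t_*=(1-g_2)/2$. The
weights of $0z_2$ and $\infty z_2$ add up to $(g_1+g_2)/2$, and similarly at
$z_3$. We group the terms of \eqref{defE}, using that $M,N$ are increasing and
concave.

(i) {\it Corners at $z_1$ and $z_4$.} At each of these vertices the three
corner weights lie in $[\frac12,1]$ and add up to $2$. The contribution is at
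least $4M(\frac12)+2M(1)\ge0.4689$.

(ii) {\it Corners at $z_2$ and $z_3$.} Let $t$ be the weight of $z_1z_2$. The
sum over the four corners at $z_2$ is smallest when one of $0z_2,\infty z_2$ has
weight zero. So it is at least $2M(t)+M(t_*)+M(1-t_*)$, and similarly at $z_3$.
These terms are counted in (iii) and (v).

(iii) {\it Edges at $z_1$ and $z_4$.} The weights of the three edges at $z_1$
lie in $[\frac{1-v_1}4,\frac12]$ and add up to $1$. Each of them receives
$2M(t_e)$, either from (ii) or from its two corners at $0$ or $\infty$. With
$H=M+N$, the total at $z_1$ is at least
\[
2\big[H(\tfrac{1-v_1}4)+H(\tfrac{1+v_1}4)+H(\tfrac12)\big]
\ge4H(\tfrac14)+2H(\tfrac12)-0.183v_1^2,
\]
by \eqref{table}. Both ends together give $1.2347-0.183(v_1^2+v_3^2)$.

(iv) {\it Faces.} The faces at $z_1$ have weights $1-\frac{b_2}2$,
$1-\frac{c_2}2$, $1-\frac{g_2+g_3}2$, and similarly at $z_4$. These six weights
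lie in $[\frac12,1]$ and add up to $5-\frac{g_1+g_3}2\in[\frac92,5]$. The other
two weights are at least $t_*$ and add up to at least $1$. The contribution is
at least
\[
4N(\tfrac12)+3N(1)+N(t_*)\ge0.2638+N(t_*).
\]

(v) {\it Terms in $t_*$.} From (ii), (iv) and the edge $z_2z_3$ we collect
$2M(t_*)+2M(1-t_*)+3N(t_*)$. This is increasing for $t_*\le\frac12$. By
\eqref{table} it is at least
\[
0.4006-0.083(x_2)_+-0.423(x_2)_+^2 .
\]

(vi) {\it The remaining terms.} By subadditivity the five remaining edges give
at least $2N(\frac\xi2)+2N(\frac{g_1+g_2}2)+2N(\frac{g_2+g_3}2)$. The two
remaining corners are at $0$ and $\infty$, opposite to $z_2z_3$. Their weights
have sum $\frac23+\frac{x_2-\xi}2$ and difference $y_1-y_3$. Apply the three
inequalities \eqref{minor} to the first edge term, the other two edge terms, and
the corners, respectively. We obtain at least
\begin{multline*}
0.2632+0.083(x_2-\xi)-0.034(x_2-\xi)^2+0.208\,\xi x_2+0.13\xi-0.058\xi^2\\
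-\sum_{j=1,3}(0.104x_j^2+0.271y_j^2).
\end{multline*}

We now add the $G_j$. For a triangle with
$\delta=(x,-\frac x2+y,-\frac x2-y)$ we claim that
\[
\tfrac23\|\delta_-\|^2-0.104x^2-0.271y^2\ge0.44\,x_-^2 .
\]
For $x\ge0$ this follows from $\|\delta_-\|^2\ge x^2/4+y^2$. For $x<0$ let
$q'=(|y|+x/2)_+$. Then $\|\delta_-\|^2=x^2+q'^2$ and
$y^2\le\frac7{16}x^2+\frac73q'^2$, which gives the claim.

Use the second bound of \eqref{G5} for $j=1,3$ and the first for $j=2$. Since
$x_1+x_3=-\xi-x_2$, we get $\E+\sum G_j\ge2.6312+R$, where
\begin{align*}
R={}&0.22(\xi+x_2)_+^2+0.9(x_2)_-^2+(0.45-0.423)(x_2)_+^2-0.083(x_2)_-\\
&-0.034(x_2-\xi)^2+0.208\,\xi x_2+0.047\xi-0.058\xi^2 .
\end{align*}
If $x_2\ge0$, then $R\ge0$. Let $x_2=-q<0$. For $\xi\le q$ we have
$R\ge0.498q^2-0.083q$. For $\xi\ge q$ we have
\[
R\ge0.128\xi^2-0.716\,\xi q+1.086q^2-0.036q\ge0.084q^2-0.036q .
\]
In both cases $R\ge-0.004$, as required. \QED

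\paragraph{Proof of Theorem \ref{six}.}
Since $\Psi_6-\E_6=-3.2802\ldots$, Proposition \ref{stack} bounds $J$ for the
stacked type by a constant strictly below the claimed value. For the octahedral
type, averaging Proposition \ref{oct} over the three axes gives
\[
\log J\le\Psi_6-\E_6-0.001\sum_{\rm axes}\|x\|^2 .
\]
This proves the upper bound.

Generic approximations of an extremal system are eventually octahedral, and all
their weights tend to $\frac14$. In the limit $g_j=\frac12$ and
$b_j+c_{j-1}=\frac12$, so all the $c_j$ are equal. As
$\prod_j|z_{j+1}/z_j|=1$, they equal $\frac14$. Hence the $z_j$ form a square
centred at $0$. \QED

\appendix
\section{The functions $M$ and $N$}\label{app}
The second divided difference of $f$ is defined by
\begin{equation}\label{taylor}
f(x)=f(x_0)+f'(x_0)(x-x_0)+f[x_0,x_0,x]\,(x-x_0)^2 .
\end{equation}
If $f'''\ge0$, it is nondecreasing in both $x_0$ and $x$.

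Binet's second formula \cite{WW} and the duplication formula give
\[
\mu(x)=2\int_0^\infty\frac{\arctan(s/x)}{e^{2\pi s}-1}\,\d s,\qquad
\nu(x)=\mu(x)-\mu(2x)=2\int_0^\infty\frac{\arctan(s/x)}{e^{2\pi s}+1}\,\d s .
\]
The function $x\arctan(s/x)$ vanishes at $0$, increases, and has second
derivative $-2s^3/(x^2+s^2)^2$. Hence $M$ and $N$ vanish at $0$, are increasing
and concave, and have positive third derivative. From \eqref{munu}, to six
decimals,
\[
\begin{array}{c|ccccc}
x&1/4&1/3&1/2&2/3&1\\\hline
M&0.068128&0.072238&0.076713&0.078971&0.081061\\
N&0.029771&0.032752&0.036182&&0.039721
\end{array}
\]
Also $M'(\frac13)=0.03891$, $M'(\frac12)=0.01824$ and $N'(\frac13)=0.02896$, to
five decimals.

A lower bound for a divided difference on a half-line is its value at the left
endpoint. Here $M[x_0,x_0,0]=\mu'(x_0)$, $N[x_0,x_0,0]=\nu'(x_0)$ and
$f[x_0,x_0,x_0]=f''(x_0)/2$. This gives the following upper bounds for
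$-f[x_0,x_0,x]$:
\begin{equation}\label{table}
\begin{array}{c|ccccccc}
f=N:\ x_0&1/6&1/4&1/4&1/3&1/2&3/4&5/6\\
x\ge&0&0&1/4&0&0&0&0\\\hline
&0.474&0.3005&0.119&0.208&0.116&0.0603&0.051\\[6pt]
f=M:\ x_0&1/4&1/4&1/3&1/2&1/2&\ge1/2\\
x\ge&0&1/4&0&0&1/4&1/2\\\hline
&0.842&0.192&0.534&0.2704&0.065&0.0367
\end{array}
\end{equation}
The same bounds at $x\ge0$, taken before rounding, imply
\begin{equation}\label{minor}
\begin{gathered}
N(x)\ge x(0.13-0.116x),\qquad N(x)\ge x(0.1675-0.208x),\\
M(x)\ge x(0.2886-0.2704x).
\end{gathered}
\end{equation}

\begin{lemma}
For $|u|\le\frac12$, the quantity
$\Delta(u)=2M(\frac12)-M(\frac12+u)-M(\frac12-u)$ satisfies
\begin{align}
\Delta(u)&\le0.3071u^2,\label{pair1}\\
\Delta(u)&\le0.102u^2+0.222\big(|u|-\tfrac14\big)_+ .\label{pair2}
\end{align}
\end{lemma}
\Proof
The table \eqref{table} gives \eqref{pair1}, and \eqref{pair2} for
$|u|\le\frac14$. Let
\[
Q(x)=M(\tfrac12)+M'(\tfrac12)(x-\tfrac12)-0.065(x-\tfrac12)^2 .
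\]
On $[0,\frac14]$, concavity gives $M(x)\ge4xM(\frac14)$ and
$Q(x)\le M(\frac14)+Q'(\frac14)(x-\frac14)$. Since
$4M(\frac14)-Q'(\frac14)<0.222$, we get $M(x)\ge Q(x)-0.222(\frac14-x)$ there.
This proves \eqref{pair2} for $|u|>\frac14$. \QED

\end{document}
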